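\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{ResultOne}{Result 1}
\newtheorem*{ResultTwo}{Result 2}
\newtheorem*{ResultThree}{Result 3}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\domdim}{domdim}

\begin{document}

\title[A short proof of the bound for the dominant dimension]{A short proof of the optimal bound for the dominant dimension of Nakayama and related algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marczinzik proved that a non-selfinjective algebra $A$ with minimal faithful projective-injective module $eA$ has dominant dimension at most $2s$ whenever $eAe$ is a Nakayama algebra with $s$ simple modules. A short elementary proof is given, which treats all Nakayama algebras $eAe$ at once. It yields the same bound for every noninjective projective $A$-module.
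\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be a finite dimensional algebra and let
\[0\to N\to I_0\to I_1\to I_2\to\cdots\]
be a minimal injective coresolution of an $A$-module $N$. The dominant dimension $\domdim(N)$ is the first index $d$ for which $I_d$ is not projective, or $\infty$ if there is none. Taking $N=A$ gives the dominant dimension of the algebra. Nakayama \cite{Nak} conjectured that it is finite unless $A$ is selfinjective, and Yamagata \cite{Yam} predicted a bound in terms of the number of simple modules. A counterexample to Nakayama's conjecture has recently been announced in \cite{OAI}. For particular classes of algebras, one can still ask for the best possible bound.

For non-selfinjective Nakayama algebras with $n\geq3$ simple modules, Abrar \cite{Abr} proposed the bound $2n-3$. Marczinzik \cite{Mar} showed that the correct value is $2n-2$, as a consequence of the following theorem. The purpose of this note is to simplify its proof.

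\begin{ResultOne}[Marczinzik; see \ref{main}]
Suppose that $A$ is not selfinjective, that it has a minimal faithful projective-injective module $eA$ with $s$ indecomposable summands, and that $eAe$ is a Nakayama algebra. Then $\domdim(A)\leq 2s$.
\end{ResultOne}

The proof in \cite{Mar} depends on the type of $eAe$. It uses the global dimension if the quiver is a line, Gorenstein-projective modules if the algebra is cyclic and not selfinjective, and a calculation of $\Hom$-complexes with paths if it is selfinjective. The later treatments known to us concern special cases. When $A$ itself is a Nakayama algebra, Sen \cite{Sen} derives the bound in the cyclic case from syzygy filtrations, and Madsen, Marczinzik and Zaimi \cite{MMZ} refine it, relying on \cite{Mar} when $s=n-1$. For selfinjective $eAe$ there are exact formulas of Hu and Yin \cite{HuYin} for the relevant $\Ext$-vanishing.

We deduce Result 1 from the next statement, a quantitative form of the Auslander--Reiten condition. In \cite{Mar} the corresponding bound is proved for generator-cogenerators.

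\begin{ResultTwo}[see \ref{ext}]
If $X$ is a nonprojective module over a Nakayama algebra $B$ with $s$ simple modules, then $\Ext^i_B(X,X\oplus B)\neq0$ for some $1\leq i\leq 2s-1$.
\end{ResultTwo}

The syzygies of an indecomposable module $X$ are intervals of integers, and $\Omega^2$ moves their endpoints by a weakly increasing function $f$. Our observation is that the vanishing of $\Ext^i_B(X,B)$ for $1\leq i\leq 2s-1$ makes $f$ strictly increasing on the periodic set of all these endpoints. Then $f$ can only be a shift of that set, and a selfextension of $X$ can be read off. This needs one nonsplit exact sequence and a counting argument. The division by the type of $B$, the Gorenstein homological algebra and the calculation with paths all disappear.

Several ingredients come from earlier work. The function $f$ is due to Gustafson \cite{Gus}; for its lift to $\mathbb Z$ and the interval notation see \cite[Appendix A]{Rin2} and \cite[Section 4]{BHMPS}. The observation above is an elementary counterpart, in bounded degrees, of Ringel's theorem \cite{Rin1} that the Gorenstein core of $B$ is the module category of a selfinjective Nakayama algebra; compare also \cite{She}. Lemma \ref{count} is the combinatorial content of the main lemma of \cite{Mar}, with a shorter proof, and the closing congruence argument for Result 2 follows the selfinjective case in \cite{Mar}. No result from these papers is assumed below.

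For completeness we also recover the answer to Abrar's question.

\begin{ResultThree}[Marczinzik; see \ref{monomial} and \ref{sharp}]
The largest dominant dimension of a non-selfinjective monomial algebra with $n\geq2$ simple modules is $2n-2$, and a Nakayama algebra attains it.
\end{ResultThree}

The bound of \cite{Mar} on the finitistic dominant dimension is recovered in \ref{finitistic}. The formulas of \cite{Mar} for Morita algebras are not needed, and we do not reprove them.

\section{Preliminaries}

Algebras are finite dimensional over a field $K$, and $D=\Hom_K(-,K)$. Modules are finitely generated, and are right modules unless a side is named. We write $\add Q$ for the class of direct summands of finite direct sums of copies of $Q$, and $\Omega X$ for the kernel of a projective cover of $X$. Thus $\Ext^{k+1}(X,-)\cong\Ext^1(\Omega^kX,-)$ for $k\geq0$.

An algebra is a \emph{Nakayama algebra} if its indecomposable projective modules on both sides are uniserial. This condition is left-right symmetric, so our results on such algebras also apply to left modules. We use two textbook facts about a connected Nakayama algebra with $s$ simple modules, see \cite[\S32]{AnFul}.
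\begin{itemize}
\item[(N1)] Every indecomposable module is a quotient of an indecomposable projective module, and so is uniserial.
\item[(N2)] The indecomposable projective modules can be labelled $P_a$, with $a$ an integer modulo $s$, so that each $\rad P_a$ is a quotient of $P_{a+1}$.
\end{itemize}
In (N2) the radical may be zero, so linear and cyclic quivers are both covered.

The passage from $A$ to $eAe$ is a standard argument going back to Mueller \cite{Mue}.

\begin{lemma}\label{mueller}
Let $Q$ be an injective $A$-module, let $B=\End_A(Q)$, and regard $F=\Hom_A(-,Q)$ as a functor to left $B$-modules. If $N$ has an injective coresolution with $I_0,\dots,I_d\in\add Q$, then for every $A$-module $L$
\[\Ext^i_A(L,N)\cong\Ext^i_B(FN,FL)\qquad(1\leq i\leq d-1).\]
\end{lemma}

\begin{proof}
Since $F$ is exact and $FQ=B$, the sequence $FI_d\to\dots\to FI_0\to FN\to0$ is the start of a projective resolution. The natural map $\Hom_A(L,I)\to\Hom_B(FI,FL)$ is bijective for $I=Q$, where both sides are $FL$, and hence for all $I\in\add Q$. So the complexes computing the two sides agree in degrees $0,\dots,d$.
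\end{proof}

\section{Nakayama algebras}

\subsection{Syzygies and extensions for Nakayama algebras}

Let $B$ be a connected Nakayama algebra with $s$ simple modules. Define
\[f\colon\mathbb Z\to\mathbb Z,\qquad f(a)=a+\operatorname{length}(P_a).\]
Then $f(a+s)=f(a)+s$, and $f$ is weakly increasing by (N2). For $a\leq b\leq f(a)$ let $[a,b)$ denote the quotient of $P_a$ of length $b-a$. Adding $s$ to both endpoints does not change this module. For $a<b$ it is indecomposable, it is projective exactly when $b=f(a)$, and its radical is $[a+1,b)$ by (N2). Taking radicals repeatedly gives exact sequences
\begin{equation}\label{ses}
0\to[b,c)\to[a,c)\to[a,b)\to0\qquad(a\leq b\leq c\leq f(a)).
\end{equation}
In particular $\Omega[a,b)=[b,f(a))$ for $a<b$.

\begin{lemma}\label{overlap}
If $a<c\leq b<d\leq f(a)$, then $\Ext^1_B([a,b),[c,d))\neq0$.
\end{lemma}

\begin{proof}
The module $E=[a,d)$ has submodules $U=[c,d)\supseteq V=[b,d)$, and $E/V=[a,b)$. The canonical exact sequence
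\[0\to U\to E\oplus U/V\to E/V\to0\]
does not split, because $E$ is indecomposable and longer than both end terms.
\end{proof}

\begin{lemma}\label{count}
Let $x_0,x_1,\dots$ be integers with $x_{k+2}=f(x_k)$. Then every $x_k$ is congruent modulo $s$ to one of $x_0,\dots,x_{2s-2}$.
\end{lemma}

\begin{proof}
Call $k$ \emph{new} if $x_k$ is not congruent to an earlier term. At most $s$ indices are new. Since $x_j\equiv x_k$ implies $x_{j+2}\equiv x_{k+2}$, if $k$ is new then so are $k-2,k-4,\dots$. A new index $k\geq 2s-1$ would therefore give $s$ positive new indices in addition to $0$.
\end{proof}

\subsection{Selfextensions and dominant dimension}

\begin{theorem}\label{ext}
Let $B$ be a Nakayama algebra with $s$ simple modules and let $X$ be a nonprojective $B$-module. Then $\Ext^i_B(X,X\oplus B)\neq0$ for some $1\leq i\leq2s-1$.
\end{theorem}

\begin{proof}
Passing to a summand of $X$ and to its block, we may take $B$ connected and $X=[x_0,x_1)$. Put $x_{k+2}=f(x_k)$, so that $x_0<x_1<x_2$. We assume that $\Ext^i_B(X,B)=0$ for $1\leq i\leq2s-1$ and find a selfextension of $X$ in this range.

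\smallskip
\emph{Step 1: $f(x_k)<f(x_k+1)$ for $0\leq k\leq 2s-2$.}
Suppose inductively that $x_k<x_{k+1}<x_{k+2}$ and $\Omega^kX=[x_k,x_{k+1})$. By Lemma \ref{overlap}, the module $Z=[x_k+1,x_{k+2})$ satisfies
\[\Ext^{k+1}_B(X,Z)\cong\Ext^1_B([x_k,x_{k+1}),Z)\neq0.\]
So $Z$ is not projective, and hence
\[f(x_k)=x_{k+2}<f(x_k+1)\leq f(x_{k+1})=x_{k+3}.\]
This proves the claim for $k$. As $\Omega^{k+1}X=[x_{k+1},x_{k+2})$, it also gives the induction hypothesis for $k+1$.

\smallskip
\emph{Step 2: $f$ is a shift on $R=\{x_k\mid k\geq0\}+s\mathbb Z$.}
Clearly $f(R)\subseteq R$. Step 1 and Lemma \ref{count} give $f(y)<f(y+1)$ for all $y\in R$, so $f$ is strictly increasing on $R$. List $R$ as $\dots<r_{-1}<r_0<r_1<\cdots$ with $r_0=x_0$. Then $r_{j+t}=r_j+s$, where $t\leq s$ is the number of residue classes in $R$. Write $f(r_j)=r_{j+w_j}$. The sequence $(w_j)$ is weakly increasing and $t$-periodic, so it is constant. Thus $f(r_j)=r_{j+w}$ for a fixed $w$ and all $j$.

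\smallskip
\emph{Step 3: the selfextension.}
We have $x_1=r_l$ with $0<l<w$. Hence $x_{2k}=r_{kw}$ and $x_{2k+1}=r_{kw+l}$, and the sequence $(x_k)$ is strictly increasing. So no syzygy of $X$ is projective, and
\[\Omega^{2k}X=[r_{kw},r_{kw+l})\qquad(k\geq0).\]
This module depends only on $kw$ modulo $t$.

If $\gcd(w,t)>1$, choose $1\leq k<t$ with $kw\equiv0\pmod t$. Then $\Omega^{2k}X\cong X$. Since the projective cover of $\Omega^{2k-1}X$ does not split,
\[\Ext_B^{2k}(X,X)\cong\Ext_B^1(\Omega^{2k-1}X,\Omega^{2k}X)\neq0.\]
Otherwise choose $0\leq k<t$ with $kw\equiv-1\pmod t$. Since $r_{-1}<r_0\leq r_{l-1}<r_l\leq r_{w-1}=f(r_{-1})$, Lemma \ref{overlap} gives
\[\Ext_B^{2k+1}(X,X)\cong\Ext_B^1([r_{-1},r_{l-1}),[r_0,r_l))\neq0.\]
Either way the degree lies between $1$ and $2t-1\leq2s-1$.
\end{proof}

For an algebra $A$, let $Q=eA$ be the direct sum of the indecomposable projective-injective modules, one from each isomorphism class, and let $s$ be their number. Then $eAe\cong\End_A(Q)$ has $s$ simple modules. If $\domdim(A)\geq1$, then $Q$ is the minimal faithful projective-injective module, so the next theorem contains Result 1.

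\begin{theorem}\label{main}
If $s\geq1$ and $B=eAe$ is a Nakayama algebra, then every noninjective projective $A$-module has dominant dimension at most $2s$. In particular $\domdim(A)\leq2s$ unless $A$ is selfinjective.
\end{theorem}

\begin{proof}
Let $P$ be projective with $\domdim(P)>2s$. Lemma \ref{mueller} with $d=2s$ gives
\[\Ext^i_A(L,P)\cong\Ext^i_B(FP,FL)\qquad(1\leq i\leq2s-1).\]
For the projective module $L=P\oplus Q$ the left side vanishes and $FL=FP\oplus B$. By Theorem \ref{ext}, $FP$ is projective. But then the right side vanishes for every $L$. Hence $\Ext^1_A(-,P)=0$, and $P$ is injective.
\end{proof}

The theorem in \cite{Mar} also records the inequality $\Delta_B\leq2s-1$. This means that every nonprojective generator-cogenerator $M$ of $B$ has $\Ext_B^i(M,M)\neq0$ for some $1\leq i\leq2s-1$. Theorem \ref{ext} gives this for every nonprojective generator $M$, because $M\oplus B\in\add M$.

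\subsection{The bound for monomial algebras}

An algebra is \emph{monomial} if it is the quotient of a path algebra by an admissible ideal generated by paths. As in \cite{Mar}, one only has to check that $eAe$ is then a Nakayama algebra.

\begin{corollary}\label{monomial}
A non-selfinjective monomial algebra $A$ with $n$ simple modules satisfies $\domdim(A)\leq2s\leq2n-2$.
\end{corollary}

\begin{proof}
We have $s\leq n-1$, and $\domdim(A)=0$ if $s=0$. Otherwise take $e$ to be the sum of the vertex idempotents $e_i$ with $e_iA$ injective. The nonzero paths starting at such a vertex $i$ form a basis of $e_iA$, and the maximal ones lie in its socle, which is simple. So all of them are initial segments of one path, and $e_iA$ is uniserial. For an $eAe$-submodule $U$ of $e_iAe$ we have $UAe=U$. Hence $U\mapsto UA$ embeds the poset of submodules of $e_iAe$ into that of $e_iA$, and $e_iAe$ is uniserial too.

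Thus the indecomposable projective right modules over $eAe$ are uniserial. The same argument for the monomial algebra $A^{\mathrm{op}}$ handles the left modules, since $\End_{A^{\mathrm{op}}}(DQ)\cong(eAe)^{\mathrm{op}}$. Now apply Theorem \ref{main}.
\end{proof}

\subsection{The bound for the finitistic dominant dimension}

In \cite{Mar}, the supremum of the finite values of $\domdim(M)$ over all modules $M$ is called the \emph{finitistic dominant dimension}.

\begin{corollary}\label{finitistic}
A Nakayama algebra with $n$ simple modules has finitistic dominant dimension at most $2n-2$.
\end{corollary}

\begin{proof}
Let $d=\domdim(M)$ be finite. We may take $M$ indecomposable and the algebra connected. In the minimal injective coresolution of $M$, the term $I_d$ is nonzero and not isomorphic to an earlier term. Over the opposite algebra, write $DM=[x_0,x_1)$ and $x_{k+2}=f(x_k)$. Then $DI_k\cong P_{x_k}$ for $k\leq d$, so Lemma \ref{count} gives $d\leq2n-2$.
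\end{proof}

\section{Nakayama algebras which attain the bound}

The following algebras are Gustafson's examples of maximal finite global dimension \cite{Gus}. Their dominant dimension is known, see \cite{Mar} and \cite[Section 2]{MMZ}. We verify it directly.

\begin{proposition}\label{sharp}
Let $n\geq2$. Let $A$ be the path algebra of the oriented cycle with vertices $0,\dots,n-1$, modulo all paths of length $n+1$ and the path of length $n$ starting at $0$. Then $s=n-1$ and $\domdim(A)=2n-2$. Hence the bounds in \ref{main} and \ref{monomial} are optimal for every $s\geq1$ and every $n\geq2$.
\end{proposition}

\begin{proof}
The algebra $A$ is a monomial Nakayama algebra in which $P_0$ has length $n$ and $P_1,\dots,P_{n-1}$ have length $n+1$. The latter modules are injective, since their injective hulls are indecomposable and so cannot be longer by (N1). The module $P_0=[n,2n)=\rad P_{n-1}$ is not injective. Thus $s=n-1$ and $\domdim(A)=\domdim(P_0)$.

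Put $Y_a=[a,a+n)$ and $S_a=[a,a+1)$. For $1\leq a\leq n-1$, \eqref{ses} gives exact sequences
\[0\to Y_{a+1}\to P_a\to S_a\to0,\qquad 0\to S_a\to P_a\to Y_a\to0.\]
Splicing them, starting from $Y_n=P_0$, shows that the minimal injective coresolution of $P_0$ begins with
\[0\to P_0\to P_{n-1}\to P_{n-1}\to\dots\to P_1\to P_1,\]
where each of $P_{n-1},\dots,P_1$ occurs twice. So $\domdim(A)\geq2n-2$, and Corollary \ref{monomial} gives equality.
\end{proof}

\end{document}
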